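# A short proof of the weighted regularity estimate for degenerate elliptic operators in block form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auscher, Chen, Martell and Prisuelos-Arribas solved the regularity problem in weighted Lebesgue spaces for block elliptic operators with an $A_2$ degeneracy. We give a short proof of their theorem from the $L^2$ theory of the operator, the Poincaré inequality and the off-diagonal estimates for the heat semigroup. The proof also removes their compatibility condition on the weight and replaces the upper exponent $q_+$ by $p_+$.

## 1. Introduction

Let $n\ge2$, $w\in A_2(dx)$ and $dw=w\,dx$. Let $A$ be a bounded, measurable, uniformly elliptic complex matrix on $\mathbb R^n$, and let $L=-w^{-1}\operatorname{div}(wA\nabla)$ act on $L^2(w)$. For $f\in L^2(w)$, the function $u(\cdot,t)=e^{-t\sqrt L}f$ is a weak solution of $Lu-\partial_t^2u=0$ in $\mathbb R^{n+1}_+$.

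Write
$$\langle h\rangle_{s,E}=\Big(\frac1{w(E)}\int_E|h|^s\,dw\Big)^{1/s},$$
with $dw\,dt$ in place of $dw$ if $E\subset\mathbb R^{n+1}_+$. For fixed $c_0>1$ and $c_1>0$, put
$$\mathcal N_wF(x)=\sup_{t>0}\ \langle F\rangle_{2,\,B(x,c_1t)\times(t/c_0,\,c_0t)}.$$
The regularity problem is called solvable in $L^p(v\,dw)$ if
$$\|\mathcal N_w(\nabla_{x,t}u)\|_{L^p(v\,dw)}\le C\|\nabla f\|_{L^p(v\,dw)}\qquad\text{for all }f\in C_c^\infty(\mathbb R^n).\tag{1}$$

Let $(p_-,p_+)$ be the maximal open interval of exponents $p>1$ for which $e^{-tL}$ is uniformly bounded on $L^p(w)$. Let $q_\pm$ be the corresponding critical exponents for $\sqrt t\,\nabla e^{-tL}$. By [CMR, Propositions 3.1 and 7.1],
$$q_-=p_-<2<p_+,\qquad q_+\le p_+.$$
Put $r_w=\inf\{r:w\in A_r(dx)\}<2$ and
$$p_*=\max\Big\{r_w,\ \frac{nr_wp_-}{nr_w+p_-}\Big\}<2.$$
For $v\in A_\infty(w)$ let
$$\mathcal W_v^w(p_1,p_2)=\{p\in(p_1,p_2):\ v\in A_{p/p_1}(w)\cap RH_{(p_2/p)'}(w)\}.$$
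The weight classes are taken with respect to $dw$, and the reverse Hölder condition is void if $p_2=\infty$.

### Known results

**Theorem A** (main theorem of [ACMP]). *Let $v\in A_\infty(w)$ satisfy $\mathcal W_v^w(\max\{r_w,q_-\},q_+)\ne\emptyset$. Then (1) holds for every $p\in\mathcal W_v^w(p_*,q_+)$.*

For $w=v=1$ this is due to Mayboroda [M]; see Auscher and Egert [AE] for systems. For $w=1$ it is due to Chen, Martell and Prisuelos-Arribas [CMP], whose refinement of the lower endpoint we do not pursue. These works use Hardy spaces adapted to $L$. Degenerate boundary value problems in $L^2(w)$ are treated in [ARR].

To my knowledge, the proof in [ACMP] is the only one for general $w$. It starts from the $L^p(v\,dw)$ theory of $\sqrt L$ and of vertical and conical square functions, and treats $\nabla_xu$ and $\partial_tu$ separately. It uses three Calderón–Zygmund arguments, changes of angle, extrapolation, and interpolation of Sobolev spaces.

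### What is new

**Theorem 1.** *Let $v\in A_\infty(w)$. Then (1) holds for every $p\in\mathcal W_v^w(p_*,p_+)$.*

Since $q_+\le p_+$, this contains Theorem A. The main contribution is the proof, which has three steps.

1. Caccioppoli's inequality reduces the full gradient of $u$ to $u$ itself. One Calderón–Zygmund argument then gives (1) for $v=1$ and $p_*<p<2$ (Section 3).
2. Cutting the subordination integral at time $r^2$ gives a mean value formula for $u$. This yields a reverse Hölder inequality wherever $f$ is constant (Section 4).
3. A good-$\lambda$ inequality gives all $p$ and $v$ at once (Section 5). This is the only place where $v$ appears.

No bound for $\sqrt L$ or for a square function is used outside $L^2(w)$, and no result proved in [ACMP] is used.

Several devices are borrowed. Step 1 uses a version of Auscher's Calderón–Zygmund decomposition for Sobolev functions [A] and the regularization $(I-e^{-r^2L})^m$ from the Blunck–Kunstmann method [BK, A]. Both also appear in [ACMP]. Treating the regularity problem through a reverse Hölder inequality is Shen's idea [S, KS]. The good-$\lambda$ lemma is a case of a theorem of Auscher and Martell [AM]; we include its proof.

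## 2. Preliminaries

Norms $\|\cdot\|_s$ and $\|\cdot\|_{s,\infty}$ refer to $dw$, and $H^1(w)$ is the weighted Sobolev space. A ball $B$ is open and has radius $r_B$, and $h_B$ is the $dw$-mean of $h$ on $B$. Put $C_1=4B$ and $C_j=2^{j+1}B\setminus2^jB$ for $j\ge2$. We write
$$M_sh(x)=\sup_{B\ni x}\langle h\rangle_{s,B},\qquad S_\rho=e^{-\rho^2L},\qquad P_t=e^{-t\sqrt L}.$$
Constants, including the small constants $c>0$, never depend on functions, balls or levels $\lambda$.

### Quoted facts

**Weights.** We have $w(kB)\lesssim k^{2n}w(B)$ for $k\ge1$, and $w(\mathbb R^n)=\infty$. The operator $M_s$ is of weak type $(s,s)$. It is bounded on $L^p(v\,dw)$ if $p>s$ and $v\in A_{p/s}(w)$. The Muckenhoupt and reverse Hölder conditions are open in the exponent. We also use Kolmogorov's inequality $\int_E|F|\,dw\lesssim w(E)^{1/2}\|F\|_{2,\infty}$.

**Poincaré inequality** ([FKS]; [CMR, Theorem 2.1]). If $r_w<p_1\le2$, $1\le p_2\le2$ and $\frac1{p_2}>\frac1{p_1}-\frac1{nr_w}$, then
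$$\langle h-h_B\rangle_{p_2,B}\lesssim r_B\langle\nabla h\rangle_{p_1,B},\qquad h\in H^1(w).\tag{P}$$

**$L^2$ theory** (see [CMR, Section 2]). The operator $L$ is maximal accretive and sectorial of angle less than $\pi/2$. Thus $e^{-\tau L}$ is a contraction and $\|L^me^{-\tau L}\|_{2\to2}\lesssim\tau^{-m}$. The domain of $\sqrt L$ is $H^1(w)$, and
$$\|\sqrt Lf\|_2\approx\|\nabla f\|_2,\qquad \int_0^\infty\|\psi(t^2L)g\|_2^2\,\frac{dt}t\lesssim\|g\|_2^2.\tag{K}$$
The first estimate is the Kato estimate of [CR]. The second is McIntosh's [Mc]. It holds if $\psi$ is holomorphic on a slightly larger sector and $|\psi(z)|\lesssim\min\{|z|,|z|^{-1}\}^{1/2}$ there.

**Off-diagonal estimates** ([CMR, Propositions 3.1 and 7.1]). Let $p_-<p_1\le p_2<p_+$, let $B$ have radius $r$, and let $0<\rho\lesssim r$. Then
$$\|1_BS_\rho(1_{C_j}h)\|_{p_2}+\|1_{C_j}S_\rho(1_Bh)\|_{p_2}\lesssim\varepsilon_j\,w(B)^{\frac1{p_2}-\frac1{p_1}}\|h\|_{p_1},\tag{O}$$
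where $\varepsilon_1=(r/\rho)^\theta$ for some $\theta>0$, and $\varepsilon_j=e^{-c4^jr^2/\rho^2}$ for $j\ge2$. If $p_2=2$, the same holds for $\rho\nabla S_\rho$. The polynomial factors in the formulation of [CMR] have been absorbed into the Gaussian.

We use the conservation property $S_\rho1=1$ in the form
$$S_\rho h-\xi=\sum_{j\ge1}S_\rho\big(1_{C_j}(h-\xi)\big)\quad\text{in }L^2(B,dw),\qquad h\in L^2(w),\ \xi\in\mathbb C.\tag{2}$$
To check it, take Lipschitz cutoffs with $1_{2^jB}\le\eta_j\le1_{2^{j+1}B}$ and $|\nabla\eta_j|\le1/r$. For $\phi\in L^2(w)$ vanishing outside $B$,
$$\int(\eta_j-S_\rho\eta_j)\bar\phi\,dw=\int_0^{\rho^2}\!\!\int_{C_j}A\nabla\eta_j\cdot\overline{\nabla e^{-\tau L^*}\phi}\,dw\,d\tau .$$
So (O) for $L^*$, with $p_1=p_2=2$, gives $S_\rho\eta_j\to1$ in $L^2(B,dw)$. By (O) for $L$, also $S_\rho1_{2^jB}\to1$, which gives (2).

### The operator $T$

Let $\kappa=2c_0\max\{c_1,1/c_1\}$ and
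$$W(B)=B\times(r_B/\kappa,\ \kappa r_B),\qquad W^*(B)=2B\times(r_B/(2\kappa),\ 2\kappa r_B).$$
For $f\in L^2(w)$ and $u(t)=P_tf$, define
$$Tf(x)=\sup_{B\ni x}\langle\nabla_{x,t}u\rangle_{2,W(B)}.$$
Then $\mathcal N_w(\nabla_{x,t}u)\lesssim Tf$, so it suffices to estimate $T$.

Test the equation with $\zeta^2(u-\xi)$, where $\zeta$ is a cutoff and $\xi\in\mathbb C$. This gives Caccioppoli's inequality
$$\langle\nabla_{x,t}u\rangle_{2,W(B)}\lesssim\big\langle (u-\xi)/t\big\rangle_{2,W^*(B)}.\tag{3}$$
In particular the left side is a continuous seminorm of $f\in L^2(w)$. Hence $T(\sum f_i)\le\sum Tf_i$ whenever the series converges in $L^2(w)$.

Let $\gamma_\tau(t)=(4\pi\tau)^{-1/2}e^{-t^2/(4\tau)}$ and $k_\tau=-2\gamma_\tau'$. The subordination formula is
$$P_t=\int_0^\infty k_\tau(t)\,e^{-\tau L}\,d\tau=\frac t{\sqrt\pi}\int_0^\infty e^{-t^2/(4\rho^2)}S_\rho\,\frac{d\rho}{\rho^2}.\tag{4}$$

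### Exponents

Fix $v$ and $p$ as in Theorem 1. By openness of the weight conditions, choose
$$p_*<a_0<a<\min\{2,p\},\qquad\max\{2,p\}<q_0<q<p_+$$
such that $v\in A_{p/a}(w)\cap RH_{(q_0/p)'}(w)$. Since $a_0>p_*$, we can also choose $s\in(p_-,2)$ with $\frac1s>\frac1{a_0}-\frac1{nr_w}$. Thus (P) holds for $(p_1,p_2)=(a_0,s)$, $(a,s)$, $(a,a)$ and $(2,2)$.

## 3. The estimate in $L^a(w)$

**Lemma 2.** *If $f\in H^1(w)$, then $\|Tf\|_{2,\infty}\lesssim\|\nabla f\|_2$.*

*Proof.* Let $g=\sqrt Lf$ and $\psi(z)=(1-e^{-\sqrt z})/\sqrt z-e^{-z}$. This $\psi$ is admissible in (K), and
$$\frac{f-P_tf}t=S_tg+\psi(t^2L)g.$$
Apply (3) with $\xi=f_{2B}$. Estimate $f-\xi$ by (P) and $S_tg$ by (O), both with exponents $(2,2)$. We obtain
$$Tf\lesssim M_2(\nabla f)+M_2g+M_2\Psi,\qquad\Psi=\Big(\int_0^\infty|\psi(t^2L)g|^2\,\frac{dt}t\Big)^{1/2}.$$
By (K), $\|g\|_2+\|\Psi\|_2\lesssim\|\nabla f\|_2$. ∎

The next lemma treats one bad piece of the Calderón–Zygmund decomposition.

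**Lemma 3.** *Let $b\in L^2(w)$ vanish outside a ball $B$ of radius $r$, with $\langle b\rangle_{s,B}\le r$. Put $m=n+1$ and*
$$\beta=(I-S_r)^mb,\qquad d=b-\beta\in H^1(w),\qquad D=|\nabla d|+|d|/r.$$
*Then*
$$\|1_{C_j}D\|_2\lesssim e^{-c4^j}w(B)^{1/2}\quad(j\ge1),\qquad\int_{\mathbb R^n\setminus64B}T\beta\,dw\lesssim w(B).$$

*Proof.* The function $d$ is a linear combination of $S_{\sqrt k\,r}b$, $1\le k\le m$. So the first estimate is (O) with exponents $(s,2)$.

For the second, fix $j\ge2$ and let $B'=2^{j+1}B$, with radius $R=2^{j+1}r$. Split
$$\beta=\beta'+\beta'',\qquad\beta'=\eta_j\beta,\qquad\beta''=-(1-\eta_j)d,$$
with $\eta_j$ as in Section 2. Then $\beta'$ vanishes outside $B'$, and the first estimate gives
$$\|\nabla\beta''\|_2+r^{-1}\|\beta''\|_2\lesssim(r/R)^mw(B)^{1/2}.\tag{5}$$

Let $x\notin8B'$, and let $(y,t)\in W^*(B'')$ for some ball $B''\ni x$. Then $|x-y|\le6\kappa t$, so either $y\notin4B'$ or $t\gtrsim R$. By (4), $|P_t\beta'(y)|\le t\,\Phi(y)$, where
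$$\Phi=\int_0^\infty\Phi_\rho\,\frac{d\rho}{\rho^2},\qquad\Phi_\rho=\big(1_{\mathbb R^n\setminus4B'}+e^{-cR^2/\rho^2}\big)|S_\rho\beta'|.$$
Hence (3), with $\xi=0$, gives $T\beta'\lesssim M_2\Phi$ outside $8B'$.

If $\rho\le\sqrt{rR}$, apply (O) on $B'$. Since $s<2$ and $\|\beta'\|_s\lesssim\|b\|_s\le r\,w(B)^{1/s}$, we get
$$\|\Phi_\rho\|_2\lesssim(\rho/R)^{2m}\,w(B')^{\frac12-\frac1s}\|\beta'\|_s\lesssim(\rho/R)^{2m}\,r\,w(B)^{1/2}.$$

If $\rho\ge\sqrt{rR}$, then $\rho^2-r^2\ge rR/2$. Using $I-S_r=\int_0^{r^2}Le^{-\tau L}d\tau$, and (O) to bound $\|S_rb\|_2$, we get
$$\|S_\rho\beta\|_2\le r^{2m}\big\|L^me^{-(\rho^2-r^2)L}S_rb\big\|_2\lesssim(r/R)^m\,r\,w(B)^{1/2}.$$
By (5), $\|S_\rho\beta''\|_2$ obeys the same bound, and therefore so does $\|\Phi_\rho\|_2$.

Integrating in $\rho$ gives $\|\Phi\|_2\lesssim(r/R)^mw(B)^{1/2}$. Now Kolmogorov's inequality, Lemma 2 and (5) yield
$$\int_{16B'\setminus8B'}T\beta\,dw\lesssim w(B')^{1/2}\big(\|\Phi\|_2+\|\nabla\beta''\|_2\big)\lesssim2^{j(n-m)}w(B).$$
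Sum over $j\ge2$. ∎

**Proposition 4.** *If $f$ is Lipschitz with compact support, then $\|Tf\|_a\lesssim\|\nabla f\|_a$.*

*Proof.* Let $h=M_{a_0}(\nabla f)$. We show that for every $\lambda>0$,
$$w\{Tf>2\lambda\}\lesssim\lambda^{-2}\int\min\{h,\lambda\}^2\,dw.\tag{6}$$
Since $a_0<a<2$, integration against $\lambda^{a-1}d\lambda$ then gives $\|Tf\|_a\lesssim\|h\|_a\lesssim\|\nabla f\|_a$.

*Decomposition.* The set $\Omega=\{h>\lambda\}$ is open. It is bounded because $\nabla f$ has compact support. For $x\notin\Omega$, apply (P) on the balls $B(x,2^{-k}r)$, $k\ge0$, and telescope:
$$\langle f-f(x)\rangle_{s,B(x,r)}\lesssim\lambda r\qquad(r>0).\tag{7}$$
Using (7) at two points shows that $f$ is $C\lambda$-Lipschitz on $\mathbb R^n\setminus\Omega$. Extend this restriction to a $C\lambda$-Lipschitz function $g$ on $\mathbb R^n$. Then $g$ has compact support. Since $\nabla g=\nabla f$ a.e. outside $\Omega$, we have $|\nabla g|\lesssim\min\{h,\lambda\}$ a.e.

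Let $Q_i$ be the Whitney cubes of $\Omega$, and let $B_i$ be the concentric ball of radius $r_i=\operatorname{diam}Q_i$. Put $b_i=(f-g)1_{Q_i}$. Applying (7) at a point of $5B_i\setminus\Omega$, where $f=g$, gives $\langle b_i\rangle_{s,B_i}\le C\lambda r_i$. So Lemma 3 applies to $b_i/(C\lambda)$. Define $\beta_i,d_i,D_i$ from $b_i$ as in that lemma.

*The good part.* For $0\le\phi\in L^2(w)$, Lemma 3 gives
$$\int D_i\phi\,dw\lesssim\lambda\sum_{j\ge1}e^{-c4^j}w(B_i)^{1/2}\|1_{2^{j+1}B_i}\phi\|_2\lesssim\lambda\int_{Q_i}M_2\phi\,dw.$$
Sum over $i$ and use Kolmogorov's inequality. By duality, $\|\sum_iD_i\|_2\lesssim\lambda w(\Omega)^{1/2}$. The $r_i$ are bounded, so $\tilde g=g+\sum_id_i$ converges in $H^1(w)$, and
$$\|\nabla\tilde g\|_2^2\lesssim\int\min\{h,\lambda\}^2\,dw.$$

*Conclusion.* We have $f=\tilde g+\sum_i\beta_i$ in $L^2(w)$. Therefore
$$w\{Tf>2\lambda\}\le w\{T\tilde g>\lambda\}+\sum_iw(64B_i)+\frac1\lambda\sum_i\int_{\mathbb R^n\setminus64B_i}T\beta_i\,dw.$$
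Lemma 2 bounds the first term. The other two are $\lesssim\sum_iw(Q_i)=w(\Omega)$, by doubling and Lemma 3. This proves (6). ∎

## 4. A reverse Hölder inequality

Write
$$[h]_B=\sup_{k\ge1}\langle h\rangle_{a,kB}\le\inf_BM_ah.$$

**Proposition 5.** *If $f\in H^1(w)$ equals a constant $\xi$ on $16B_0$, then*
$$\langle Tf\rangle_{q,B_0}\lesssim\mathcal A:=[Tf]_{B_0}+[\nabla f]_{B_0}.$$

*Proof.* Let $B=4B_0$, $r=r_B$ and $u(t)=P_tf$.

*Step 1: a mean value formula.* We have $k_{r^2+\tau}=\gamma_{r^2}*k_\tau$, and $k_\tau$ is odd. So for $t>0$,
$$k_{r^2+\tau}(t)=\int_0^\infty\Gamma(t,\sigma)k_\tau(\sigma)\,d\sigma,\qquad\Gamma(t,\sigma)=\gamma_{r^2}(\sigma-t)-\gamma_{r^2}(\sigma+t)\ge0.$$
Use this in the part $\tau>r^2$ of (4):
$$u(t)=\int_0^{r^2}k_\tau(t)\,e^{-\tau L}f\,d\tau+\int_0^\infty\Gamma(t,\sigma)\,S_ru(\sigma)\,d\sigma.\tag{8}$$
Fubini's theorem applies because the kernels are nonnegative and $\int_0^\infty k_\tau(t)\,d\tau=1$. The same computation with $L=0$ shows that the two kernels in (8) together have mass $1$, so we may subtract $\xi$ throughout.

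For $t\le\kappa r$, the mean value theorem gives $\Gamma(t,\sigma)\lesssim t\,r^{-2}e^{-\sigma/r}$. For such $t$ we therefore have $|u(t)-\xi|\lesssim t\,\Phi$, where
$$\Phi=\int_0^r|S_\rho f-\xi|\,\frac{d\rho}{\rho^2}+\int_0^\infty e^{-\sigma/r}\,|S_ru(\sigma)-\xi|\,\frac{d\sigma}{r^2}.$$

*Step 2: reduction to $\Phi$.* Let $x\in B_0$ and let $B'\ni x$ be a ball. If $r_{B'}\ge r_{B_0}$, then $B'$ lies in a dilate of $B_0$ of comparable measure, so
$$\langle\nabla_{x,t}u\rangle_{2,W(B')}\le\inf_{B'}Tf\lesssim\mathcal A.$$
Otherwise $W^*(B')\subset B\times(0,\kappa r)$, and we use (3) and Step 1. Altogether,
$$Tf\lesssim\mathcal A+M_2(1_B\Phi)\quad\text{on }B_0.$$
Since $q>2$, it remains to show that $\langle\Phi\rangle_{q,B}\lesssim\mathcal A$.

*Step 3: smoothing by the heat semigroup.* Let $h\in H^1(w)$. By (P) and doubling,
$$w(B)^{-1/s}\|1_{C_j}(h-h_B)\|_s\lesssim2^{Cj}\,r\,\langle\nabla h\rangle_{a,2^{j+1}B}.$$
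Suppose that $\rho=r$, or that $\rho\le r$ and $h$ is constant on $4B$. Then (2) and (O), with exponents $(s,q)$, give
$$\langle S_\rho h-h_B\rangle_{q,B}\lesssim\frac{\rho^2}r\sum_{j\ge1}2^{-j}\langle\nabla h\rangle_{a,2^{j+1}B}.\tag{9}$$
In the second case the term $j=1$ of (2) vanishes, and the Gaussian supplies the factor $(\rho/r)^2$.

Apply (9) to $h=f$ in the first term of $\Phi$, and to $h=u(\sigma)$ in the second. Since $f_B=\xi$, we also have
$$|u(\sigma)_B-\xi|\le\int_0^\sigma\langle\partial_tu(t)\rangle_{1,B}\,dt.$$
By Minkowski's inequality and Fubini's theorem,
$$\langle\Phi\rangle_{q,B}\lesssim\mathcal A+\sum_{j\ge1}2^{-j}\int_0^\infty e^{-\sigma/r}\langle\nabla_{x,t}u(\sigma)\rangle_{a,2^{j+1}B}\,\frac{d\sigma}r.\tag{10}$$

*Step 4: back to $Tf$.* Given $t>0$, cover $2^{j+1}B$ by boundedly overlapping balls $B_i$ of radius $t$ centred in $2^{j+1}B$. They lie in $(1+t/r)2^{j+1}B$. Since $a<2$ and $\kappa\ge2$,
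$$\frac1t\int_t^{2t}\!\!\int_{B_i}|\nabla_{x,t}u|^a\,dw\,d\sigma\lesssim w(B_i)\langle\nabla_{x,t}u\rangle_{2,W(B_i)}^a\le\int_{B_i}(Tf)^a\,dw.$$
Sum over $i$, then use Hölder's inequality and doubling:
$$\int_t^{2t}\langle\nabla_{x,t}u(\sigma)\rangle_{a,2^{j+1}B}\,d\sigma\lesssim t\,(1+t/r)^{2n}\mathcal A.$$
Taking $t=2^lr$, $l\in\mathbb Z$, shows that each integral in (10) is
$$\lesssim\mathcal A\sum_{l\in\mathbb Z}2^le^{-2^l}(1+2^l)^{2n}\lesssim\mathcal A,$$
uniformly in $j$. ∎

## 5. Proof of Theorem 1

The following is a case of [AM, Theorem 3.1 and Section 5]. The exponents and the weight $v$ are those fixed in Section 2.

**Lemma 6.** *Let $F,G\ge0$ be measurable, with $F\in L^a(w)$. Suppose that on every ball $B$ we have $F\le F_1+F_2$, where*
$$\langle F_1\rangle_{a,B}\lesssim\inf_BG,\qquad\langle F_2\rangle_{q,B}\lesssim\inf_BM_aF+\inf_BG.$$
*Then $\|F\|_{L^p(v\,dw)}\lesssim\|G\|_{L^p(v\,dw)}$.*

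*Proof.* We use only the following consequence of $v\in A_{p/a}(w)\cap RH_{(q_0/p)'}(w)$: for all cubes $Q$,
$$\langle v\rangle_{(q_0/p)',Q}\ \langle1/v\rangle_{(p/a)'-1,Q}\lesssim1.$$
This holds uniformly for the truncations $\min\{v,k\}$, because $1/\min\{v,k\}\le1/v+1/k$. By monotone convergence we may therefore assume that $v$ is bounded. Put $d\nu=v\,dw$. Hölder's and Jensen's inequalities give
$$\nu(E)\lesssim\big(w(E)/w(Q)\big)^{p/q_0}\nu(Q)\qquad(E\subset Q).\tag{11}$$

Let $K$ be large and $\delta=K^{-q/a}$. The set $\Omega=\{M_aF>\lambda\}$ is open and has finite $w$-measure. Let $Q$ be one of its Whitney cubes, and let $B$ be the concentric ball of radius $5\operatorname{diam}Q$. Then $B$ contains a point outside $\Omega$. Put
$$E=Q\cap\{M_aF>K\lambda,\ G\le\delta\lambda\}.$$

If a ball $B'$ meets $Q$ and is not contained in $B$, then $B\subset4B'$, so $\langle F\rangle_{a,B'}\lesssim\lambda$. Hence, for large $K$, we have $M_a(1_BF)>K\lambda$ on $E$.

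If $E\neq\emptyset$, then $\langle F_1\rangle_{a,B}\lesssim\delta\lambda$ and $\langle F_2\rangle_{q,B}\lesssim\lambda$. The weak $(a,a)$ and strong $(q,q)$ bounds for $M_a$ give
$$w(E)\lesssim\big((\delta/K)^a+K^{-q}\big)w(B)\lesssim K^{-q}w(Q).$$
Apply (11) and sum over $Q$:
$$\nu\{M_aF>K\lambda\}\le CK^{-pq/q_0}\,\nu\{M_aF>\lambda\}+\nu\{G>\delta\lambda\}.$$

The integral $I(\Lambda)=\int_0^\Lambda\lambda^{p-1}\nu\{M_aF>\lambda\}\,d\lambda$ is finite, because $v$ is bounded, $F\in L^a(w)$ and $p>a$. The last inequality gives
$$I(\Lambda)\le I(K\Lambda)\le CK^{p-pq/q_0}I(\Lambda)+C_K\|G\|_{L^p(\nu)}^p.$$
Since $q>q_0$, we can fix $K$ so large that the first term on the right is absorbed. Let $\Lambda\to\infty$ and use $F\le M_aF$ a.e. ∎

*Proof of Theorem 1.* Let $f\in C_c^\infty(\mathbb R^n)$. By Proposition 4, $Tf\in L^a(w)$.

Given a ball $B$, take a Lipschitz cutoff with $1_{16B}\le\eta\le1_{32B}$ and $|\nabla\eta|\le1/r_B$. Put
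$$f_1=\eta\,(f-f_{32B}),\qquad f_2=f-f_1.$$
Then $Tf\le Tf_1+Tf_2$. Proposition 4 and (P) give $\|Tf_1\|_a\lesssim\|\nabla f_1\|_a\lesssim w(B)^{1/a}[\nabla f]_B$, so
$$[Tf_1]_B+[\nabla f_1]_B\lesssim[\nabla f]_B.$$
The function $f_2$ is constant on $16B$, and $Tf_2\le Tf+Tf_1$. Hence Proposition 5 gives
$$\langle Tf_2\rangle_{q,B}\lesssim[Tf_2]_B+[\nabla f_2]_B\lesssim[Tf]_B+[\nabla f]_B.$$
Thus Lemma 6 applies with $F=Tf$, $F_i=Tf_i$ and $G=M_a(\nabla f)$. Since $v\in A_{p/a}(w)$,
$$\|\mathcal N_w(\nabla_{x,t}u)\|_{L^p(v\,dw)}\lesssim\|Tf\|_{L^p(v\,dw)}\lesssim\|M_a(\nabla f)\|_{L^p(v\,dw)}\lesssim\|\nabla f\|_{L^p(v\,dw)}.\qquad∎$$

## 6. A consequence for power weights

For $w=|x|^{-\alpha}$, [ACMP] obtain solvability in unweighted $L^2(dx)$ when $-\epsilon<\alpha<\frac{2n}{n+2}$. Their $\epsilon<\frac12$ depends on $n$ and the ellipticity constants. Theorem 1 gives a larger range that does not depend on the ellipticity constants.

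**Corollary 7.** *Let $w=|x|^{-\alpha}$ with*
$$-2<\alpha<\min\Big\{\frac n2,\ \frac{4n}{n+4}\Big\}.$$
*Then the regularity problem is solvable in $L^2(dx)$.*

*Proof.* Take $v=1/w$. By the definitions of the weight classes, $2\in\mathcal W_v^w(p_*,p_+)$ means that $w\in RH_{(2/p_*)'}(dx)\cap A_{p_+/2}(dx)$. By [CMR, Proposition 3.1],
$$\frac1{p_-}\ge\frac12+\frac1{nr_w},\qquad\frac1{p_+}\le\frac12-\frac1{nr_w}.$$

If $\alpha\ge0$, then $w\in A_1(dx)$ and $p_*\le\max\{1,\frac{2n}{n+4}\}$. The reverse Hölder condition is $\alpha<n(1-p_*/2)$, which holds by assumption.

If $-2<\alpha<0$, then $w\in RH_\infty(dx)$ and $nr_w=n-\alpha<n+2$. Hence $p_+/2>r_w$, so $w\in A_{p_+/2}(dx)$. ∎
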